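\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,geometry}
\def\CP{\mathbb{CP}}
\def\cpb{\overline{\mathbb{CP}^2}}
\def\ddb{i\partial\bar\partial}
\def\wh{\widehat}
\newtheorem{main}{Theorem}
\newtheorem{propo}[main]{Proposition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rmk}[thm]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title{The Yamabe invariant of rational blowdowns and symplectic sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We compute the Yamabe invariant of every symplectic $4$-manifold of non-negative Kodaira dimension obtained from K\"ahler surfaces by generalized rational blowdowns and by sums along disjoint complex curves of positive genus. No positivity of the canonical class is assumed, and the value is always LeBrun's bound. The bound is also attained by infinitely many simply connected minimal symplectic manifolds at every point with $c_1^2>0$ on or below the Noether line, and at all but finitely many such points below any line of slope less than $9$. It is not attained by all symplectic manifolds of general type.
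\end{abstract}

\maketitle

\section{Introduction}

In dimension four, scalar curvature is sensitive to the smooth structure. This is recorded by the Yamabe invariant $Y(N)$, the supremum over all conformal classes of the scalar curvature of a unit volume Yamabe minimizer. Homeomorphic manifolds can have different Yamabe invariants, but exact values are hard to obtain.

Let $N$ be a closed symplectic $4$-manifold which is not rational or ruled, and let $N_{\min}$ be its minimal model. We write $c_1^2=2\chi+3\tau$ and $\chi_h=(\chi+\tau)/4$. LeBrun's Seiberg--Witten estimate gives
\begin{equation}\label{bound}
Y(N)\le -4\pi\sqrt{2c_1^2(N_{\min})}\le 0,
\end{equation}
and he proved that the first inequality is an equality for K\"ahler surfaces \cite{L1,L2}. He expected it to be strict for all other manifolds of general type.

\c Suvaina \cite{S1} disproved this expectation. Let $\wh M$ be obtained from a complex surface $M$ by contracting disjoint \emph{Wahl chains}, that is, exceptional divisors of minimal resolutions of singularities $\frac1{n^2}(1,nm-1)$, with $0<m<n$ coprime. She showed that the rational blowdown of these chains attains the bound, provided that $K_{\wh M}$ becomes ample once the $(-2)$-curves in the regular part are contracted. Her proof starts from the K\"ahler--Einstein metric which this hypothesis supplies. We know of no more general computation for non-K\"ahler symplectic manifolds of general type; compare \cite{L3,MZZ}. We remove the hypothesis, and at the same time allow a second surgery.

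\begin{main}\label{main}
Let $M$ be a compact K\"ahler surface, possibly disconnected. Consider a finite family, possibly empty, of pairwise disjoint curves in $M$, consisting of Wahl chains and of pairs $D_i,D_i'$ of smooth connected curves with
\[
g(D_i)=g(D_i')\ge1,\qquad D_i^2+D_i'^2=0.
\]
Let $N$ be obtained by rationally blowing down the chains and summing along the pairs, with arbitrary gluing maps. Assume that $N$ is connected and symplectic. If $N$ is not rational or ruled, then for all $l\ge0$
\[
Y(N\#l\cpb)=-4\pi\sqrt{2c_1^2(N_{\min})}.
\]
\end{main}

\begin{rmk}
The manifold $N$ is symplectic whenever some K\"ahler form gives equal areas to $D_i$ and $D_i'$ for all $i$ \cite{Go,Sy}. In particular, the theorem applies to every generalized rational blowdown of every connected K\"ahler surface. The excluded manifolds, rational and ruled, have positive Yamabe invariant.
\end{rmk}

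The proof has two parts. In Sect.~\ref{surg} we run a minimal model program which changes $N$ only by blowing down, and which makes the log canonical class nef. In Sect.~\ref{curv} we put complete K\"ahler metrics with cusps on the pieces, and join the cusps through regions of arbitrarily small volume.

These regions have room for further surgeries, which is useful for geography. In \cite{S1}, the bound is attained by a simply connected minimal manifold at each point of the half-Noether line $c_1^2=\chi_h-3$. We obtain a region which is asymptotic to the Bogomolov--Miyaoka--Yau line $c_1^2=9\chi_h$.

\begin{main}\label{geo}
There is a constant $A$ with the following property. Let $x,y$ be positive integers such that
\[
y\le 2x-6\qquad\text{or}\qquad x\ge \frac y9+A\sqrt y.
\]
Then there are infinitely many pairwise non-diffeomorphic, simply connected, minimal symplectic $4$-manifolds $N$ of general type with $\chi_h(N)=x$, $c_1^2(N)=y$, and
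\[
Y(N\#l\cpb)=-4\pi\sqrt{2y}\quad\text{for all } l\ge0.
\]
For each $\epsilon>0$, this covers all but finitely many points with $0<y\le(9-\epsilon)x$.
\end{main}

Symplectic manifolds filling such regions have long been built by similar sums \cite{Go,P2,ABBKP}. What is new here is their Yamabe invariant.

It is natural to ask next whether the bound \eqref{bound} is always attained. It is not, and the gap can be arbitrarily large.

\begin{propo}\label{strict}
There are minimal symplectic $4$-manifolds $N$ of general type, with $b_1(N)$ odd and $|\tau(N)|$ arbitrarily large, such that
\[
Y(N)=-4\pi\sqrt{2\big(c_1^2(N)+6|\tau(N)|\big)}.
\]
\end{propo}

The mechanism is elementary and may be known to experts: a surface bundle is symplectic for both orientations, a fact which Kotschick \cite{Kot} used in Seiberg--Witten theory. These examples are aspherical. We have not been able to decide whether the bound is attained by every \emph{simply connected} symplectic manifold of general type.

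Several of our tools come from earlier work. The gluing of ALE metrics, and the deduction of minimality from curvature estimates, follow \cite{L1,S1}. Flips of smoothings of surfaces with Wahl singularities are studied in \cite{KM1,HTU}, and are applied to rational homology balls in \cite{PPS}; we use them without assuming that a global smoothing exists. K\"ahler metrics in classes approaching a nef canonical class are used for related purposes in \cite{Zh,MZZ}, and \cite{Zh} discusses decompositions of complex surfaces into cusped and collapsed parts. Our collapsing constructions are special cases of those of Cheeger and Gromov \cite{CG}. Su\'arez-Serrato and Torres \cite{ST} used collapse to treat families of Kodaira dimension $0$ and $1$, and Sung \cite{Su} treated certain surgeries on K\"ahler surfaces along circles and tori.

\section{The surgeries and their minimal models}\label{surg}

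We call a normal compact complex surface $Z$ a \emph{Wahl surface} if all its singularities are of type $\frac1{n^2}(1,nm-1)$. The Milnor fiber of a $\mathbb Q$-Gorenstein smoothing of such a singularity is a rational homology ball $B_{n,m}$. Let $N(Z)$ be the manifold obtained by replacing a neighborhood of each singular point by this ball. It is the generalized rational blowdown of the minimal resolution of $Z$ \cite{FS1,Ma}. It does not depend on the gluing, since diffeomorphisms of $\partial B_{n,m}$ extend over $B_{n,m}$ \cite{P1}.

Let $D=\sum(D_i+D_i')$ be as in Theorem \ref{main}, and contained in the regular part of $Z$. To \emph{sum} along $D_i,D_i'$ is to remove tubular neighborhoods $\nu D_i,\nu D_i'$ and to identify the boundary circle bundles by an orientation reversing bundle map, covering an orientation preserving diffeomorphism $D_i\to D_i'$. We write $N(Z,D)$ for the result of these sums on $N(Z)$, leaving the gluing maps out of the notation.

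We have $c_1^2(N(Z))=K_Z^2$ by \cite[Proposition 2.1]{S1}. A sum in genus $g$ adds $8(g-1)$ to $2\chi+3\tau$. By adjunction, the pair $D_i,D_i'$ contributes the same amount to $(K_Z+D)^2-K_Z^2$. Hence
\begin{equation}\label{c1}
c_1^2(N(Z,D))=(K_Z+D)^2.
\end{equation}

Contracting $K$-negative curves is not enough for our purpose. For example, blow up a point on a $(-3)$-curve in a smooth surface, and contract the resulting $(-4)$-curve. On the Wahl surface so obtained, the image of the exceptional curve is $K$-negative. Contracting it raises $K^2$ by $1/3$, and leaves a singularity which has no $\mathbb Q$-Gorenstein smoothing. The remedy is a flip, and it rests on the following theorem.

\begin{thm}[{\cite[Sect.~3]{KSB}, \cite{BC}}]\label{Mres}
Let $\mathcal V\to\Delta$ be a one-parameter smoothing of a quotient surface singularity $V$. After a finite base change, it is the blow-down of a $\mathbb Q$-Gorenstein smoothing of a partial resolution $U^+\to V$. Here $U^+$ has only singularities of type $\frac1{n^2}(1,nm-1)$, and $K_{U^+}$ is non-negative on the exceptional curves.
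\end{thm}

Let $\rho(Z)$ be the Picard number. Following the idea of Shokurov's difficulty, let $d(Z)$ be the number of prime divisors $E$ over $Z$ with discrepancy $a(E,Z)<0$. It is finite because quotient singularities are log terminal \cite[Proposition 2.36]{KM2}.

\begin{lem}\label{flip}
Let $Z$ be a projective Wahl surface, and let $f:Z\to Z'$ be an extremal contraction of a curve $C$ with $K_Z\cdot C<0$ and $C^2<0$ to a point $z$. There are a projective Wahl surface $Z^+$ and a birational morphism $f^+:Z^+\to Z'$, an isomorphism away from $z$, such that:
\begin{itemize}
\item[(1)] $N(Z)\cong N(Z^+)\#k\cpb$ for some $k\ge0$, by a diffeomorphism which is the identity outside the part lying over a small neighborhood of $z$;
\item[(2)] $(d(Z^+),\rho(Z^+))<(d(Z),\rho(Z))$ in the lexicographic order.
\end{itemize}
\end{lem}

\begin{proof}
The surface $Z'$ is projective and log terminal, so $z$ is a quotient singularity or a smooth point. Let $V$ be a small Stein neighborhood of $z$, and let $U=f^{-1}(V)$. The fibers of $f$ have dimension at most one, so there are no local-to-global obstructions to deforming $U$. Thus, after shrinking $V$, there is a $\mathbb Q$-Gorenstein smoothing $\mathcal U\to\Delta$ of $U$. Since $R^1f_*\mathcal O_U=0$, it blows down to a deformation $\mathcal V\to\Delta$ of $V$. For these two facts see \cite[11.4]{KM1} and \cite{HTU}.

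The divisor $-K_{\mathcal U}$ is positive on $C$, so it is relatively ample over $\mathcal V$ near the central fiber. For small $t\ne0$, the exceptional curves of $U_t\to V_t$ are therefore $(-1)$-curves. They are disjoint, since their intersection matrix is negative definite. Hence $V_t$ is smooth, and $U_t$ is its blow-up at $k\ge0$ points.

Apply Theorem \ref{Mres} to $\mathcal V$, taking $U^+=V$ if $z$ is smooth. An exceptional curve of $U_t^+\to V_t$ would specialize to an effective combination of exceptional curves of $U^+$, and so would be $K$-non-negative. A nontrivial birational morphism of smooth surfaces always contracts a $(-1)$-curve. Thus $U_t^+\cong V_t$.

Define $Z^+$ by replacing $V\subset Z'$ with $U^+$. Its resolution is projective and its singularities are rational, so it is projective. The three families agree near the boundary, where they are smoothly trivial. Relative to this boundary, $U_t$ and $U_t^+$ are obtained from $U$ and $U^+$ by inserting the Milnor fibers. This proves (1).

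For (2), write $K_Z=f^*K_{Z'}+\lambda C$ and $K_{Z^+}=(f^+)^*K_{Z'}-\Gamma$. Then $\lambda>0$, and $\Gamma\ge0$ by the negativity lemma. For every prime divisor $E$ over $Z'$,
\[
a(E,Z^+)=a(E,Z)+\lambda\operatorname{ord}_E C+\operatorname{ord}_E\Gamma\ \ge\ a(E,Z),
\]
and the inequality is strict if $E$ is centered at $z$. If $f^+$ contracts a curve $E$, then $a(E,Z)<a(E,Z^+)=0$, so $d(Z^+)<d(Z)$. Otherwise $Z^+=Z'$, so $d$ does not increase and $\rho$ drops.
\end{proof}

\begin{prop}\label{mmp}
Let $N$ be a connected manifold constructed as in Theorem \ref{main}. Then $N\cong N'\#k\cpb$ for some $k\ge0$, where either $N'$ is rational or ruled, or $N'=N(Z,D)$ for a projective Wahl surface $Z$, possibly disconnected, with $K_Z+D$ nef.
\end{prop}

\begin{proof}
A compact K\"ahler surface has small projective deformations which are trivial near any given curve \cite[Lemma 5.1]{Sch}. We may therefore assume that $M$ is projective. Contracting the chains gives $N=N(Z,D)$ with $Z$ projective. We use induction on the triple consisting of the number of components of $Z$, $d(Z)$ and $\rho(Z)$, ordered lexicographically.

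Suppose that $K_Z+D$ is not nef on a component $Z_0$, and let $D_0=D\cap Z_0$. The pair $(Z_0,D_0)$ is log canonical, so it has a $(K_Z+D)$-negative extremal ray, which can be contracted \cite{KM2}. A component of $D$ of genus $g$ has degree $2g-2\ge0$ against $K_Z+D$, so it does not lie in the ray. Every curve $C$ in the ray thus has $D\cdot C\ge0$ and $K_Z\cdot C<0$. There are three cases.

\emph{The contraction is birational.} It contracts one curve $C$, with $C^2<0$. Its proper transform $\widetilde C$ on the minimal resolution $\widetilde Z$ has negative square, so
\[
K_Z\cdot C\ge K_{\widetilde Z}\cdot\widetilde C\ge-1.
\]
Since $D$ is Cartier and $(K_Z+D)\cdot C<0$, we get $D\cdot C=0$. So $C$ is disjoint from $D$, and Lemma \ref{flip} gives the induction step.

\emph{The contraction maps onto a curve, and $D_0\ne\emptyset$.} A general fiber $\phi$ has $K_Z\cdot\phi=-2$. No component of $D_0$ lies in a fiber, so $D_0\cdot\phi=1$ and $D_0$ is a section. All fibers are irreducible, since the contraction is extremal, and they are reduced, since $D_0$ is Cartier. Being of arithmetic genus zero, they are smooth, and $Z_0$ is a $\CP^1$-bundle. Then $Z_0\setminus\nu D_0$ is a disc bundle, and gluing it in restores the tubular neighborhood of the curve paired with $D_0$. We can delete $Z_0$, and remove this pair from $D$, without changing $N$.

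\emph{The remaining cases.} If the contraction maps to a point, then $D_0=\emptyset$, since every curve lies in the ray. So $D_0=\emptyset$ in all remaining cases, and $Z=Z_0$ because $N$ is connected. There is an ample class $H$ with $K_Z\cdot H<0$; in the fibered case, add a large multiple of the fiber to any ample class. Take an orbifold K\"ahler form in $H$, and replace a Darboux neighborhood of each singular point by a rescaled Milnor fiber. This gives a symplectic form $\omega$ on $N$. As the Milnor fibers are rational balls, $K_N\cdot[\omega]=K_Z\cdot H<0$; compare \cite[Proposition 2.3]{S1}. By Liu's theorem \cite{Liu}, $N$ is rational or ruled.
\end{proof}

\section{Yamabe invariants and scalar curvature estimates}\label{curv}

For a metric $g$ with scalar curvature $s$, set $s_-=\max(-s,0)$. For a closed $4$-manifold $N$, let $I(N)=\inf_g\int_N s_-^2\,d\mu_g$. The Cauchy--Schwarz inequality gives
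\[
\int_N(6|\nabla u|^2+su^2)\,d\mu\ge-\|s_-\|_{L^2}\|u\|_{L^4}^2,
\]
and hence
\begin{equation}\label{YI}
Y(N)\ge-\sqrt{I(N)}.
\end{equation}
Gauge theory enters through the following statement.

\begin{thm}\label{SW}
Let $N$ be a symplectic $4$-manifold which is not rational or ruled.
\begin{itemize}
\item[(1)] \cite{L1,Ta,Liu} The inequalities \eqref{bound} hold.
\item[(2)] \cite{Li} Up to sign, the only classes represented by smoothly embedded spheres of square $-1$ are the exceptional classes of $N\to N_{\min}$. In particular, $N\cong N'\#k\cpb$ implies $c_1^2(N')\le c_1^2(N_{\min})$.
\end{itemize}
\end{thm}

\subsection{Gluing along short circles}
Let $V$ be a compact $4$-orbifold with isolated singular points in its interior, and with a free circle action on $\partial V$. Choose a connection form $\theta$ on $\partial V$ and a metric $h$ on $\partial V/S^1$. Call a metric on $V$ \emph{$\delta$-standard} if it equals $dt^2+\delta^2\theta^2+h$ on some collar of the boundary. Define
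\[
I(V)=\limsup_{\delta\to0}\ \inf\Big\{\int_V s_-^2\,d\mu_g\ :\ g\text{ is $\delta$-standard}\Big\}.
\]
For closed manifolds this agrees with the previous definition.

\begin{lem}\label{glue}
The number $I(V)$ has the following properties.
\begin{itemize}
\item[(1)] It is independent of $\theta$ and $h$, and vanishes if the action extends to a free action on a smooth $V$.
\item[(2)] It is subadditive when boundary components are glued by maps which preserve or invert the circle actions. Such a gluing within one piece does not increase it.
\item[(3)] It vanishes on $T^3\times[0,1]$, when two different factors of $T^3$ act on the two ends.
\item[(4)] It does not increase under connected sum with $\cpb$, or when a neighborhood of a singularity $\frac1{n^2}(1,nm-1)$ is replaced by $B_{n,m}$.
\end{itemize}
\end{lem}

\begin{proof}
(1) Consider a principal circle bundle over a compact Riemannian $3$-manifold $(B,k)$, with connection form $\Theta$. As $\delta\to0$, the metric $\delta^2\Theta^2+k$ has bounded scalar curvature, by O'Neill's formula, and volume $O(\delta)$. Taking $\Theta$ and $k$ to be products near the boundary proves the second claim. Applying this to a collar $\partial V\times[0,1]$, with different data at its two ends, proves the first.

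(2) Choose $\theta$ and $h$ compatibly with the gluing maps. Then $\delta$-standard metrics fit together smoothly.

(3) Use $dt^2+f_1(t)^2dx_1^2+f_2(t)^2dx_2^2+dx_3^2$, where $(f_1,f_2)$ passes from $(\delta,1)$ to $(\delta,\delta)$ and then to $(1,\delta)$. This can be done over a length $O(|\log\delta|)$ with the first two derivatives of $\log f_i$ bounded. The curvature is then bounded, and the volume is $O(\delta|\log\delta|)$.

(4) The blow-up of $\mathbb C^2$ carries the scalar-flat ALE Burns metric, and $B_{n,m}$ carries a Ricci-flat ALE metric \cite{S2}. Both are Euclidean up to $O(r^{-2})$, with corresponding decay of derivatives. The metric on $V$ is Euclidean up to $O(r^2)$ in normal coordinates. Rescale lengths in the ALE metric by $t^2$, and interpolate between the two metrics on $t\le r\le2t$, as in \cite{L1,S1}. There the $j$-th derivatives of the error are $O(t^{2-j})$, for $j\le2$. So the curvature is bounded on a region of volume $O(t^4)$, and we let $t\to0$.
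\end{proof}

\subsection{Metrics with cusps}

\begin{prop}\label{cusp}
Let $Z$ be a projective Wahl surface, and let $D$ be a smooth curve in its regular part, possibly disconnected or empty. Suppose that $K_Z+D$ is nef. Then, for the circle action rotating the meridians of $D$,
\[
I(Z\setminus\nu D)\le32\pi^2(K_Z+D)^2.
\]
\end{prop}

\begin{proof}
Fix an ample class $H$ and a rational $\epsilon>0$. Choose orbifold K\"ahler forms $\alpha$ and $\eta$ in the classes $2\pi H$ and $2\pi(K_Z+D+\epsilon H)$. Let $\sigma$ be a section of $\mathcal O(D)$ defining $D$, and choose a Hermitian metric on $\mathcal O(D)$ with curvature form $\Theta\in2\pi[D]$. By the $\partial\bar\partial$-lemma, there is an orbifold volume form $\Omega$ with
\[
-\operatorname{Ric}\Omega=\eta-\Theta-\epsilon\alpha.
\]
Put $u=-\log|\sigma|^2$. After multiplying $\sigma$ by a small constant, the Carlson--Griffiths form
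\[
\omega_0=\eta-2\,\ddb\log u=\eta-\frac{2\Theta}u+\frac{2i\,\partial u\wedge\bar\partial u}{u^2}
\]
is a complete K\"ahler form on $Z\setminus D$.

Cover $D$ by finitely many charts $(z,w)$ in which $D=\{z=0\}$. For large $T$, use the local coordinates $(\zeta,w)$ given by $z=e^{T\zeta}$, where $|\operatorname{Re}\zeta+1|<\frac12$ and $|\operatorname{Im}\zeta|<1$. Call a tensor on $Z\setminus D$ \emph{bounded} if, in these coordinates, its coefficients and each of their derivatives are bounded uniformly in $T$. For a metric, we also require uniform positivity. Smooth functions on $Z$ are bounded, because $T^j|z|\to0$ for every $j$. Moreover, $u/T=-2\operatorname{Re}\zeta+O(1/T)$, with derivatives. It follows that $\omega_0$ is a bounded metric and that
\[
F=\log\frac{\Omega}{|\sigma|^2u^2\,\omega_0^2}
\]
is a bounded function.

We now use the theorem of Cheng--Yau and Kobayashi \cite{CY,Ko1}, which holds with isolated orbifold points \cite{Ko2}. It states that for any bounded $F$ there is a bounded $\varphi$ such that $\omega=\omega_0+\ddb\varphi$ is a bounded K\"ahler metric and $\omega^2=e^{\varphi+F}\omega_0^2$. For our choice of $F$ this gives
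\[
\operatorname{Ric}\omega=-\omega+\epsilon\alpha,\qquad\text{so}\qquad s\ge-4.
\]
The forms $d^c(\varphi-2\log u)$ and $\omega+\eta$ have bounded norm, and the area of the level sets of $u$ tends to zero. Stokes' theorem therefore gives $\int\omega^2=\int\eta^2$, and
\begin{equation}\label{vol}
\int_{Z\setminus D}s_-^2\,d\mu\le16\cdot\frac12\int\eta^2=32\pi^2(K_Z+D+\epsilon H)^2.
\end{equation}

It remains to make the ends standard. Choose a smooth retraction $p$ of a neighborhood of $D$ onto $D$. Choose also a unitary isomorphism $\mathcal O(D)\cong p^*(\mathcal O(D)|_D)$ which is the identity along $D$. Then $\sigma$ identifies a smaller neighborhood with a disc bundle in $\mathcal O(D)|_D$. Let $\theta$ be a connection form on the circle bundle, let $h$ be a metric on $D$, and put $t=\log u$. Locally $\theta$ is $d\arg z$ plus a form which is smooth across $D$. Hence, up to errors $O(1/T)$ with derivatives,
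\[
dt=\frac{d\operatorname{Re}\zeta}{\operatorname{Re}\zeta},\qquad
e^{-t}\theta=-\frac{d\operatorname{Im}\zeta}{2\operatorname{Re}\zeta}.
\]
So $g_c=dt^2+e^{-2t}\theta^2+p^*h$ is also a bounded metric near $D$.

Given a small $\delta$, let $t_0=-\log\delta$. On $t_0\le t\le t_0+1$, interpolate from the metric of $\omega$ to $g_c$, using a fixed cut-off function of $t-t_0$. On $t_0+1\le t\le t_0+2$, replace $e^{-t}$ in $g_c$ by $\delta\psi(t-t_0)$. Here $\psi$ is a fixed positive function, equal to $e^{-x}$ near $x=1$ and to $1$ near $x=2$. The result is a $\delta$-standard metric on $\{t\le t_0+2\}\cong Z\setminus\nu D$.

On the modified region this metric is bounded, uniformly in $\delta$. Its curvature there is therefore bounded, and its volume there is $O(\delta)$. So the estimate \eqref{vol} changes by $O(\delta)$. Let $\delta\to0$, and then $\epsilon\to0$.
\end{proof}

Proposition \ref{cusp}, Lemma \ref{glue} and \eqref{c1} give:

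\begin{cor}\label{nef}
If $Z$ is projective and $K_Z+D$ is nef, then $N=N(Z,D)$ satisfies $I(N)\le32\pi^2c_1^2(N)$.
\end{cor}

\begin{cor}\label{crit}
Let $N$ be symplectic and not rational or ruled. If $I(N)\le32\pi^2c_1^2(N)$, then $N$ is minimal, and $Y(N\#l\cpb)=-4\pi\sqrt{2c_1^2(N)}$ for all $l\ge0$.
\end{cor}

\begin{proof}
By \eqref{bound}, \eqref{YI} and Lemma \ref{glue}(4),
\[
32\pi^2c_1^2(N_{\min})\le Y(N\#l\cpb)^2\le I(N\#l\cpb)\le32\pi^2c_1^2(N).
\]
Each blow-up lowers $c_1^2$ by one, so $N=N_{\min}$ and all these numbers are equal.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Write $N\cong N'\#k\cpb$ as in Proposition \ref{mmp}. If $N'$ were rational or ruled, then $N$ would have a metric of positive scalar curvature, contradicting \eqref{bound}. So Corollary \ref{nef} applies to $N'$. With Lemma \ref{glue}(4) and Theorem \ref{SW}(2), it gives
\[
I(N\#l\cpb)\le I(N')\le32\pi^2c_1^2(N')\le32\pi^2c_1^2(N_{\min}).
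\]
By \eqref{YI}, $Y(N\#l\cpb)\ge-4\pi\sqrt{2c_1^2(N_{\min})}$. The reverse inequality is \eqref{bound} for $N\#l\cpb$.
\end{proof}

\section{Explicit families of symplectic, non-K\"ahler examples}\label{ex}

The manifolds of Theorem \ref{geo} are assembled from the following pieces.

\begin{defn}
A \emph{block} is a closed symplectic $4$-manifold $N$ with a symplectic torus $T$ of square zero, such that $N\setminus T$ is simply connected and
\[
I(N\setminus\nu T)\le32\pi^2c_1^2(N).
\]
Here the circle acts on $\partial\nu T=T\times S^1$ by rotating one factor of $T$.
\end{defn}

For $g\ge2$, let $R_g$ be the blow-up of $\CP^1\times\CP^1$ at the base points of a Lefschetz pencil of bidegree $(2,g+1)$. Its fiber $F$ has genus $g$. The class $K+F$ is the pull-back of $\mathcal O(0,g-1)$, so it is nef and has square zero. The exceptional curves are sections, so $R_g\setminus\nu F$ is simply connected. If $X$ contains a symplectic surface $F$ of genus $g$ and square zero, then the sum $X\#_FR_g$ has
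\begin{equation}\label{cap}
c_1^2=(K_X+F)^2,\qquad\chi_h=\chi_h(X)+g,\qquad\pi_1=\pi_1(X)/\langle\!\langle\pi_1(F)\rangle\!\rangle.
\end{equation}

\begin{lem}\label{rim}
Suppose that $N=X\#_FR_g$ is a symplectic sum of projective surfaces on each of which $K+D$ is nef; the manifold $X$ may itself be a sum. Suppose that $X$ is simply connected, and that all loops in a parallel copy of $F$ are null-homotopic in $X\setminus\nu F$. Then $N$ is a block.
\end{lem}

\begin{proof}
By \eqref{cap}, $N$ is simply connected. It contains the neck $F\times[-1,1]\times S^1$, with a product symplectic form. Choose simple closed curves $a,b\subset F$ meeting transversally once, and let $T=a\times\{0\}\times S^1$. This torus is Lagrangian.

Both ends of the annulus $b\times[-1,1]\times\{\mathrm{pt}\}$ bound discs outside the neck. We obtain a map of a sphere into $N$ which meets $T$ transversally once. Hence $[T]\ne0$, and the meridian of $T$ is null-homotopic in $N\setminus T$, which is therefore simply connected. By \cite[Lemma 1.6]{Go}, $T$ is symplectic for a perturbed form.

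The complement of $\nu T$ in the neck is the product of a $3$-manifold with $S^1$, so it has $I=0$. The estimate now follows from Lemma \ref{glue}, Proposition \ref{cusp} and \eqref{c1}.
\end{proof}

\begin{prop}\label{small}
For every $y\ge1$ there is a block with $c_1^2=y$ and $\chi_h\le\lceil y/2\rceil+3$.
\end{prop}

\begin{proof}
We start from a smooth curve of positive square on a simply connected surface, chosen as follows.
\begin{itemize}
\item For $y\le3$, take a smooth member of $|-2K|$ on a del Pezzo surface of degree $y$. It has genus $y+1$.
\item For $y=2p-2\ge4$, take a smooth hyperplane section $H$ of a general K3 surface of degree $2p-2$ in $\CP^p$. It has genus $p$.
\item For $y=2p-3\ge5$, take an irreducible hyperplane section of the same K3 surface with exactly one node. Blow up the node, with exceptional curve $E$. The proper transform has genus $p-1$ and square $2p-6>0$.
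\end{itemize}
Blow up points on the curve until its square is zero, and call the result $(X,F)$. The last exceptional curve meets $F$ once, so $X\setminus\nu F$ is simply connected. The class $K_X+F$ is the pull-back of $-K$, $H$ or $H-E$, respectively. It is nef, and has square $y$. By Lemma \ref{rim}, $X\#_FR_g$ is a block. By \eqref{cap}, its $\chi_h$ is $y+2$, $p+2$ or $p+1$, respectively.
\end{proof}

\begin{prop}\label{large}
There are positive integers $\chi_0,\kappa,\beta$ such that for each $d\ge1$ there is a block with
\[
c_1^2=\gamma_d:=9\chi_0d^4+4\kappa d^2+3\beta,\qquad\chi_h=\chi_0d^4+\kappa d^2+\beta+2.
\]
\end{prop}

\begin{proof}
Let $S$ be Hirzebruch's ball quotient of exponent $5$ associated with the complete quadrilateral \cite{Hi}. Its canonical class is ample, and $K_S^2=9\chi_0$, where $\chi_0=\chi_h(S)$. Its function field is generated over $\mathbb C(z_1,z_2)$ by fifth roots of $z_1$, $1-z_1$, $z_2$, $1-z_2$ and $z_1-z_2$. So $S$ dominates $C\times C$, where $C$ is the genus two curve $w^5=z(1-z)$. Composing with the sum map to the Jacobian of $C$ gives a surjective morphism $\phi:S\to J$ onto an abelian surface. After replacing $J$ by a finite cover, we may assume that $\phi$ is surjective on $\pi_1$.

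Let $S_d\to S$ be the pull-back of multiplication by $d$ on $J$. It is a connected unramified cover of degree $d^4$, with a map $\phi_d:S_d\to J$ of the same degree as $\phi$. Fix a very ample class $H$ on $J$, and set $B=\phi_d^*H$. The pull-back of $\phi^*H$ to $S_d$ is numerically $d^2B$. Thus
\[
B^2=\beta:=(\phi^*H)^2,\qquad K_{S_d}\cdot B=\kappa d^2,\quad\text{where }\kappa:=K_S\cdot\phi^*H.
\]
The preimage of a general member of $|H|$ is a smooth connected curve, whose fundamental group surjects onto $\pi_1(S_d)$ \cite[Theorem 1.1]{FL}. Its genus $g$ satisfies $2g-2=\kappa d^2+\beta$. Blow up $\beta$ points on this curve to obtain $(X_d,F)$. Then $F^2=0$, and $K_{X_d}+F$ is nef with square $9\chi_0d^4+2\kappa d^2+\beta$.

By \eqref{cap}, $X=X_d\#_FR_g$ is simply connected. Let $F'\subset X$ be another smooth fiber of $R_g$. In the base of $R_g$, choose a disc which contains all critical values and avoids the images of $F$ and $F'$. Its preimage is diffeomorphic to $R_g\setminus\nu F$, and so is simply connected. Hence all loops in a fiber near $F'$ are null-homotopic in $X\setminus\nu F'$. On $R_g$, the class $K+F+F'$ is nef with square $4g-4$. So $X\#_{F'}R_g$ is a block by Lemma \ref{rim}, and \eqref{c1} and \eqref{cap} give its invariants.
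\end{proof}

\begin{proof}[Proof of Theorem \ref{geo}]
We first choose blocks $N_1,\dots,N_k$ with $\sum c_1^2(N_i)=y$ and $\sum\chi_h(N_i)\le x$. If $y\le2x-6$, one block from Proposition \ref{small} suffices.

In the other case, subtract from $y$ the largest $\gamma_d$ not exceeding it. Since $\gamma_{d+1}-\gamma_d=O(d^3)$, the remainder is $O(y^{3/4})$. Do this three times in all, stopping earlier if the remainder is less than $\gamma_1$. The final remainder is $O(y^{27/64})$. If it is positive, we realize it by Proposition \ref{small}. Each block from Proposition \ref{large} has $\chi_h\le\gamma_d/9+O(\sqrt{\gamma_d})$. Therefore $\sum\chi_h(N_i)\le y/9+A\sqrt y$ for an absolute constant $A$.

Put $n=x-\sum\chi_h(N_i)$. Along distinct tori $T^2\times\{\mathrm{pt}\}$, sum $T^2\times S^2$ with each $N_i$, matching the rotating factor of its torus with the first factor of $T^2$. If $n>0$, sum also with the elliptic surface $E(n)$ along a fiber. Areas can be matched by rescaling, so the result $N$ is symplectic, with $\chi_h=x$ and $c_1^2=y$.

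Let $T'$ be one more torus $T^2\times\{\mathrm{pt}\}$. Then $N\setminus\nu T'$ consists of simply connected pieces attached to all but one of the boundary components of $T^2\times P$, where $P$ is a planar surface. Hence it is simply connected. For a fibered knot $K\subset S^3$, form the knot surgery manifold
\[
N_K=(N\setminus\nu T')\cup\big(S^1\times(S^3\setminus\nu K)\big),
\]
matching $S^1$ with the first factor of $T^2$. It is symplectic and simply connected, with the same $\chi_h$ and $c_1^2$ as $N$ \cite{FS2}.

The pieces $T^2\times P$ and $S^1\times(S^3\setminus\nu K)$ have free circle actions, so they have $I=0$. If $T$ is a fiber of $E(n)$, then $K_{E(n)}+T=(n-1)T$ is nef with square zero. So $I(E(n)\setminus\nu T)=0$ by Proposition \ref{cusp}. The circle on this piece is the meridian of $T$, and we pass from it to the first factor of $T^2$ by Lemma \ref{glue}(3). Adding up, $I(N_K)\le32\pi^2y$.

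Every block used has $\chi_h\ge3$, so $b^+(N_K)=2x-1>1$, and $N_K$ is not rational or ruled. By Corollary \ref{crit}, it is minimal and has the asserted Yamabe invariants. It is of general type because $y>0$.

Finally, we distinguish the smooth structures. The torus $T'$ is homologically essential, so the Seiberg--Witten invariants satisfy
\[
SW_{N_K}=SW_N\cdot\Delta_K(e^{2[T']}),
\]
where $\Delta_K$ is the symmetrized Alexander polynomial \cite{FS2,FS3}. Moreover, $SW_N\neq0$ by \cite{Ta}. Let $K$ be the $(2,2j+1)$ torus knot, and consider the highest and lowest terms of this product in a coset of $\mathbb Z[T']$. They give two basic classes of $N_K$ which differ by $m[T']$, with $m\ge4j$. A fixed manifold has finitely many basic classes, so the divisibility of their nonzero differences is bounded. Hence infinitely many diffeomorphism types occur.
\end{proof}

\begin{rmk}
Minimal surfaces of general type with given invariants have finitely many diffeomorphism types \cite{Gi}. So at each point of Theorem \ref{geo}, infinitely many of the manifolds $N_K$ admit no complex structure.
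\end{rmk}

\begin{proof}[Proof of Proposition \ref{strict}]
Kodaira \cite{Kod} constructed projective surfaces $X$ with $\tau(X)>0$, with a holomorphic submersion onto a curve, and with a map $X\to C$ to a curve of positive genus which is nonconstant on the fibers $F$. The base and the fiber have genus at least two. Unramified base changes make $\tau(X)$ arbitrarily large. Choose a simple closed curve $a\subset F$ with nonzero image in $H_1(C;\mathbb Q)$.

Identify two fibers of $X$ by parallel transport, and sum along them using the Dehn twist about $a$. The result $N_0$ is a symplectic surface bundle, over a base with one more handle. It is aspherical, hence minimal and not rational or ruled. Write $\chi=\chi(N_0)$ and $\tau=\tau(N_0)=\tau(X)$. Theorem \ref{main} gives
\[
Y(N_0)=-4\pi\sqrt{2(2\chi+3\tau)}.
\]

Let $N$ be $N_0$ with the opposite orientation, so that $Y(N)=Y(N_0)$. It is again an aspherical surface bundle with fiber genus at least two. It is therefore symplectic \cite{Th}, minimal, and not rational or ruled. The Bogomolov--Miyaoka--Yau inequality gives $\chi\ge\chi(X)\ge3\tau$, so $c_1^2(N)=2\chi-3\tau>0$. Thus $N$ is of general type, and $2\chi+3\tau=c_1^2(N)+6|\tau(N)|$.

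For such a bundle, $b_1$ is the first Betti number of the base plus the dimension of the monodromy coinvariants of $H_1(F;\mathbb Q)$. The new handle adds two to the first term. The Dehn twist kills the nonzero class of $a$, and so subtracts one from the second. Hence $b_1(N)=b_1(X)+1$ is odd.
\end{proof}

\begin{thebibliography}{ABBKP}
\bibitem[ABBKP]{ABBKP} A. Akhmedov, S. Baldridge, R. \.I. Baykur, P. Kirk, B. D. Park, \emph{Simply connected minimal symplectic 4-manifolds with signature less than $-1$}, J. Eur. Math. Soc. 12 (2010).
\bibitem[BC]{BC} K. Behnke, J. Christophersen, \emph{M-resolutions and deformations of quotient singularities}, Amer. J. Math. 116 (1994).
\bibitem[CG]{CG} J. Cheeger, M. Gromov, \emph{Collapsing Riemannian manifolds while keeping their curvature bounded I}, J. Differential Geom. 23 (1986).
\bibitem[CY]{CY} S.-Y. Cheng, S.-T. Yau, \emph{On the existence of a complete K\"ahler metric on non-compact complex manifolds and the regularity of Fefferman's equation}, Comm. Pure Appl. Math. 33 (1980).
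\bibitem[FS1]{FS1} R. Fintushel, R. Stern, \emph{Rational blowdowns of smooth 4-manifolds}, J. Differential Geom. 46 (1997).
\bibitem[FS2]{FS2} R. Fintushel, R. Stern, \emph{Knots, links, and 4-manifolds}, Invent. Math. 134 (1998).
\bibitem[FS3]{FS3} R. Fintushel, R. Stern, \emph{Six lectures on four 4-manifolds}, IAS/Park City Math. Ser. 15 (2009).
\bibitem[FL]{FL} W. Fulton, R. Lazarsfeld, \emph{Connectivity and its applications in algebraic geometry}, Lecture Notes in Math. 862 (1981).
\bibitem[Gi]{Gi} D. Gieseker, \emph{Global moduli for surfaces of general type}, Invent. Math. 43 (1977).
\bibitem[Go]{Go} R. Gompf, \emph{A new construction of symplectic manifolds}, Ann. of Math. 142 (1995).
\bibitem[HTU]{HTU} P. Hacking, J. Tevelev, G. Urz\'ua, \emph{Flipping surfaces}, J. Algebraic Geom. 26 (2017).
\bibitem[Hi]{Hi} F. Hirzebruch, \emph{Arrangements of lines and algebraic surfaces}, Progr. Math. 36 (1983).
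\bibitem[Ko1]{Ko1} R. Kobayashi, \emph{K\"ahler--Einstein metric on an open algebraic manifold}, Osaka J. Math. 21 (1984).
\bibitem[Ko2]{Ko2} R. Kobayashi, \emph{Einstein--K\"ahler V-metrics on open Satake V-surfaces with isolated quotient singularities}, Math. Ann. 272 (1985).
\bibitem[Kod]{Kod} K. Kodaira, \emph{A certain type of irregular algebraic surfaces}, J. Analyse Math. 19 (1967).
\bibitem[KM1]{KM1} J. Koll\'ar, S. Mori, \emph{Classification of three-dimensional flips}, J. Amer. Math. Soc. 5 (1992).
\bibitem[KM2]{KM2} J. Koll\'ar, S. Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.
\bibitem[KSB]{KSB} J. Koll\'ar, N. Shepherd-Barron, \emph{Threefolds and deformations of surface singularities}, Invent. Math. 91 (1988).
\bibitem[Kot]{Kot} D. Kotschick, \emph{Signatures, monopoles and mapping class groups}, Math. Res. Lett. 5 (1998).
\bibitem[L1]{L1} C. LeBrun, \emph{Four-manifolds without Einstein metrics}, Math. Res. Lett. 3 (1996).
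\bibitem[L2]{L2} C. LeBrun, \emph{Kodaira dimension and the Yamabe problem}, Comm. Anal. Geom. 7 (1999).
\bibitem[L3]{L3} C. LeBrun, \emph{On the scalar curvature of 4-manifolds}, arXiv:2105.10785.
\bibitem[Li]{Li} T.-J. Li, \emph{Smoothly embedded spheres in symplectic 4-manifolds}, Proc. Amer. Math. Soc. 127 (1999).
\bibitem[Liu]{Liu} A.-K. Liu, \emph{Some new applications of general wall crossing formula, Gompf's conjecture and its applications}, Math. Res. Lett. 3 (1996).
\bibitem[Ma]{Ma} M. Manetti, \emph{On the moduli space of diffeomorphic algebraic surfaces}, Invent. Math. 143 (2001).
\bibitem[MZZ]{MZZ} J. Min, F. Zheng, B. Zhu, \emph{Simplicial volume and scalar curvature on closed K\"ahler surfaces}, arXiv:2608.17335.
\bibitem[PPS]{PPS} H. Park, J. Park, D. Shin, \emph{Smoothly embedded rational homology balls}, arXiv:1508.03724.
\bibitem[P1]{P1} J. Park, \emph{Seiberg--Witten invariants of generalised rational blow-downs}, Bull. Austral. Math. Soc. 56 (1997).
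\bibitem[P2]{P2} J. Park, \emph{The geography of symplectic 4-manifolds with an arbitrary fundamental group}, Proc. Amer. Math. Soc. 135 (2007).
\bibitem[Sch]{Sch} F. Schrack, \emph{Algebraic approximation of K\"ahler threefolds}, arXiv:1112.1518.
\bibitem[ST]{ST} P. Su\'arez-Serrato, R. Torres, \emph{A note on collapse, entropy, and vanishing of the Yamabe invariant of symplectic 4-manifolds}, arXiv:1408.1586.
\bibitem[Su]{Su} C. Sung, \emph{Surgery, Yamabe invariant, and Seiberg--Witten theory}, arXiv:0710.2375.
\bibitem[S1]{S1} I. \c Suvaina, \emph{The Yamabe invariant of a class of symplectic manifolds}, arXiv:1410.1236.
\bibitem[S2]{S2} I. \c Suvaina, \emph{ALE Ricci-flat K\"ahler metrics and deformations of quotient surface singularities}, Ann. Global Anal. Geom. 41 (2012).
\bibitem[Sy]{Sy} M. Symington, \emph{Generalized symplectic rational blowdowns}, Algebr. Geom. Topol. 1 (2001).
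\bibitem[Ta]{Ta} C. H. Taubes, \emph{The Seiberg--Witten invariants and symplectic forms}, Math. Res. Lett. 1 (1994).
\bibitem[Th]{Th} W. Thurston, \emph{Some simple examples of symplectic manifolds}, Proc. Amer. Math. Soc. 55 (1976).
\bibitem[Zh]{Zh} Y. Zhang, \emph{Pair-of-pants decompositions of 4-manifolds diffeomorphic to general type hypersurfaces}, arXiv:2102.10037.
\end{thebibliography}

\end{document}
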